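\documentclass{article}

\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\T}{\mathbf T}
\newcommand{\E}{\mathbf E}
\newcommand{\re}{\operatorname{Re}}

\title{Cyclotomic polynomials of large order and small height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $m(n)$ be the smallest height of a cyclotomic polynomial $\Phi_N(x)$ for which $N$ is a product of $n$ distinct odd primes. The classical bounds give $\log m(n)=O(2^n)$, and the congruences that yield height 1 for $n\le 4$ do no better when $n$ is large. We prove that $\log m(n)\le(2-\delta)^n$ for an absolute constant $\delta>0$ and all large $n$. To do so, we construct $N$ for which $\sum_{d\mid N}\mu(d)x^d$ has a power saving on the entire unit circle. The prime factors of our $N$ are at most $e^{O(n)}$, and we show that for every $N$ with this property the logarithm of the height is at least $3^{n/3-o(n)}$. In this range, that improves the bound of roughly $2^{n/2}$ due to Konyagin, Maier, and Wirsing.
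\end{abstract}

\section{Introduction}

Write $A(N)$ for the \emph{height} of the cyclotomic polynomial $\Phi_N(x)$, that is, the largest of the absolute values of its coefficients. In studying heights one may assume that $N=p_1\cdots p_n$ with odd primes $p_1<\dots<p_n$, and $n$ is then called the \emph{order}. Large heights are well understood. Refining work of Bateman \cite{Bateman}, Bateman, Pomerance, and Vaughan \cite{BPV} proved that
\begin{equation}\label{bpv}
A(N)\le\prod_{j=1}^{n-2}p_j^{2^{n-j-1}-1}.
\end{equation}
Bzd\c{e}ga \cite{Bzdega} gained a further factor of about $0.95^{2^n}$, and Vaughan \cite{Vaughan} showed that $\log A(N)\gg 2^n$ can occur even when all the primes are small. Much less is known about small heights. Kaplan \cite{Kaplan} and Elder \cite{Elder} found infinite families of order 4 and height 1, but no example of higher order is known, and it is an old problem whether height 1 occurs for arbitrarily large orders (see \cite{Bachman}, \cite{Sanna}). Liu \cite{Liu} settled both extremal questions for a model $P_N(x)$ that retains only $O(n^2)$ of the $2^n$ binomial factors of $\Phi_N(x)$: its largest height is $2^{n^2/2+O(n\log n)}$, and its smallest height is 1.

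We study the smallest height $m(n)$ of an actual cyclotomic polynomial of order $n$. Applying \eqref{bpv} to the first $n$ odd primes gives $\log m(n)=O(2^n)$, and we know of no earlier bound of a smaller order of magnitude. Our main result (Theorem~\ref{main}) is that, for some absolute $\delta>0$ and all large $n$,
\[\log m(n)\le(2-\delta)^n.\]
The constructions in \cite{Kaplan}, \cite{Elder}, and \cite{Liu} adjoin a prime congruent to $\pm1$ modulo the product of the others. We will see that iterating this step forces $\log A(N)\gg2^n$, so that it is very far from optimal in large order. Our primes are instead chosen mostly at random, and they are all at most $e^{O(n)}$.

In the other direction, Maier \cite{Maier} and Konyagin, Maier, and Wirsing \cite{KMW} proved that $\log A(N)$ is at least roughly $2^{n/2}$ when $n\ge C\log\log N$ with $C>2/\log 2$. Under the stronger assumption $p_n\le e^{O(n)}$, which includes the product of the first $n$ odd primes, we raise this to $3^{n/3-o(n)}$ (Theorem~\ref{lower}). Thus, for any large enough constant $B$,
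\[(1.442)^n\ \le\ \min_{p_n\le e^{Bn}}\log A(p_1\cdots p_n)\ \le\ (2-\delta)^n\]
for all large $n$, and neither $\sqrt2$ nor $2$ is the correct base. Our $\delta$ is very small, and we do not decide whether $m(n)$ tends to infinity.

Section 2 reduces the problem to an exponential sum over the divisors of $N$ and treats rapidly growing primes. Section 3 contains the main tool, which says that no dilate of the set of subset products of random integers can meet a thin set often. In Section 4 we use it to bound the exponential sum on average. In Section 5 we use it a second time to obtain a uniform bound, and with it the main theorem. The lower bound is proved in Section 6.

\section{Preliminaries}

Let $\T=\mathbf R/\mathbf Z$, $e(y)=e^{2\pi iy}$, and $[k]=\{1,\dots,k\}$. For squarefree $N$, let $\tau(N)$ be the number of divisors of $N$, and put
\[S_N(y)=\sum_{d\mid N}\mu(d)e(dy),\qquad \|S_N\|=\max_{y\in\T}|S_N(y)|.\]
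Trivially $\|S_N\|\le\tau(N)$. If $NN'$ is squarefree, then
\begin{equation}\label{product}
S_{NN'}(y)=\sum_{d\mid N'}\mu(d)S_N(dy).
\end{equation}
In particular, adjoining a prime to $N$ at most doubles $\|S_N\|$.

\begin{lemma}\label{reduce}
If $N>1$ is squarefree, then $\log A(N)\le1+\|S_N\|\log N$.
\end{lemma}
\begin{proof}
By the Schwarz lemma, $|\sum_{d\mid N}\mu(d)x^d|\le\|S_N\|\,|x|$ for $|x|\le1$. Since $\Phi_N(x)=\prod_{d\mid N}(1-x^d)^{\mu(N)\mu(d)}$, on the circle $|x|=1-1/N$ we have
\[\log|\Phi_N(x)|\le\sum_{h\ge1}\frac1h\Bigl|\sum_{d\mid N}\mu(d)x^{hd}\Bigr|\le\|S_N\|\log N.\]
Now apply Cauchy's estimate, noting that $\deg\Phi_N\le N-1$ and $(1-1/N)^{-(N-1)}<e$.
\end{proof}

Before constructing our primes, we show what goes wrong when the primes grow quickly.

\begin{prop}\label{tower}
Let $N_i=p_1\cdots p_i$. Suppose that $A(N_j)\ge2$, that $n\ge j+3$, and that $p_{i+1}>N_i$ for $j\le i<n$. Then $A(N_n)\ge2^{2^{n-j-3}}$.
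\end{prop}
\begin{proof}
Let $\Psi_N(x)=(1-x^N)/\Phi_N(x)$. For a prime $p>N>1$,
\[\Psi_{pN}(x)=\Phi_N(x)\Psi_N(x^p),\qquad(1-x^N)\Phi_{pN}(x)=\Psi_N(x)\Phi_N(x^p).\]
No two terms combine when either right side is expanded. (For the first identity this was noted by Moree \cite{Moree}.) The second identity also gives $\Phi_{pN}\equiv\Psi_N\pmod{x^N}$. So if $a_i$ and $b_i$ are the heights of $\Phi_{N_i}$ and $\Psi_{N_i}$, then for $j\le i<n$,
\[b_{i+1}=a_ib_i,\qquad a_{i+1}\ge b_{i+1}/2,\qquad a_{i+1}\ge b_i.\]
Hence $b_{j+3}=a_{j+2}b_{j+2}\ge b_{j+1}^2\ge4$, and $b_{i+1}/2\ge(b_i/2)^2$ for $i>j$. It follows that $a_n\ge b_n/2\ge2^{2^{n-j-3}}$.
\end{proof}

If $p_{i+1}\equiv\pm1\pmod{N_i}$ for all $i\ge2$, then $A(N_5)\ge2$ by a theorem of Elder \cite[Theorem 50]{Elder}. Proposition~\ref{tower} then gives $A(N_n)\ge2^{2^{n-8}}$ for $n\ge8$.

\section{Products of random integers}

To bound $\|S_N\|$ one must control about $N$ values of $y$. There are only about $N$ ways to choose primes of the given sizes, so a direct union bound cannot work. We get around this by varying only a small proportion of the prime factors of a divisor and absorbing the other factors into $y$. This greatly reduces the number of values of $y$ that matter. The following lemma shows that the failure probability nevertheless benefits from many more of the random choices.

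Throughout this section, $k=\ell s$ for positive integers $\ell$ and $s$, and $a_1,\dots,a_k$ are independent samples from a probability distribution $\nu$ on a finite set $X$.

\begin{lemma}\label{sampling}
Let $0<\eta<1$, and let $T$ be a positive integer. Suppose that $f\colon X^s\to[0,1]$ has $\nu$-mean at most $\eta^2$ in each variable, for all values of the other variables. Then, except with probability at most $k!\,2^k\eta^{Ts}$, the average of $f(a_{i_1},\dots,a_{i_s})$ over all tuples of distinct indices is at most
\[\Bigl(\frac{T+1}{\ell}\Bigr)^s+s\eta.\]
\end{lemma}
\begin{proof}
Arrange $[k]$ in an $s\times\ell$ array with rows $R_1,\dots,R_s$ and first column $i_1,\dots,i_s$. For $0\le j\le s$, let $F_j(x_1,\dots,x_j)$ be the average of $f(x_1,\dots,x_j,a_{r_{j+1}},\dots,a_{r_s})$ over $r_{j+1}\in R_{j+1},\dots,r_s\in R_s$. Call an entry $i\in R_j\setminus\{i_j\}$ \emph{heavy} if
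\[F_j(a_{i_1},\dots,a_{i_{j-1}},a_i)>\eta.\]
Reveal the samples in the first column, and then the rest of $R_s,R_{s-1},\dots,R_1$, in that order. When we reach $i\in R_j\setminus\{i_j\}$, the function $F_j(a_{i_1},\dots,a_{i_{j-1}},\cdot)$ is already determined and has $\nu$-mean at most $\eta^2$. Thus $i$ is heavy with conditional probability at most $\eta$. There are $k!$ arrays and at most $2^k$ sets of entries, so outside an event of probability at most $k!\,2^k\eta^{Ts}$, every array has fewer than $Ts$ heavy entries. Assume that this is so.

Fix the rows as sets, which determines the $F_j$. For $j=1,\dots,s$ in turn, choose $i_j\in R_j$ to maximize $v_j=F_j(a_{i_1},\dots,a_{i_j})$, and let $v_0=F_0$. If the resulting array has $h_j$ heavy entries in row $j$, then
\[v_{j-1}=\frac1\ell\sum_{i\in R_j}F_j(a_{i_1},\dots,a_{i_{j-1}},a_i)\le\frac{h_j+1}{\ell}\,v_j+\eta.\]
Since $v_s\le1$, $h_j+1\le\ell$, and $\sum h_j<Ts$, the AM--GM inequality gives
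\[v_0\le\prod_{j=1}^s\frac{h_j+1}{\ell}+s\eta\le\Bigl(\frac{T+1}{\ell}\Bigr)^s+s\eta.\]
Averaging $v_0$ over all choices of rows proves the lemma.
\end{proof}

Now suppose that $X$ consists of positive integers, and write $a_U=\prod_{i\in U}a_i$ for $U\subset[k]$. Fix $0<\gamma\le\frac14$, and let $\eta=(\gamma/8)^s$. Given $E\subset\T$, call a point $w$ \emph{safe} if
\[\nu\{a\in X: aw\in E\}\le\eta^2.\]
For $y\in\T$, let $\mathcal U(E,y)$ be the family of all $U\subset[k]$ such that $a_Uy\in E$ and such that $a_{U\setminus\{i\}}y$ is safe for at least $\gamma k$ indices $i\in U$.

\begin{prop}\label{thin}
Fix $\gamma$ and integers $D\ge1$ and $\ell\ge24D/\gamma$. Suppose that $X\subset[1,e^{Ds}]$. Let $\mathcal E$ be a family of at most $e^{Ds^2}$ subsets of $\T$, each with at most $e^{Ds^2}$ boundary points. Then, with probability tending to 1 as $s\to\infty$,
\[|\mathcal U(E,y)|\le2^{k-s}\qquad\text{for all $E\in\mathcal E$ and all $y\in\T$.}\]
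\end{prop}
\begin{proof}
For $E\in\mathcal E$ and $w\in\T$, let $f_{E,w}(x_1,\dots,x_s)=1$ if $x_1\cdots x_sw\in E$ and all $s$ of the points $(\prod_{l\ne j}x_l)w$ are safe, and let it be 0 otherwise. By the definition of a safe point, $f_{E,w}$ satisfies the hypothesis of Lemma~\ref{sampling}.

Let $H=e^{Ds^2}$. For fixed $E$, the function $f_{E,w}$ depends only on the set of positive integers $h\le H$ with $hw\in E$. As $w$ moves around $\T$, this set can change only when some $hw$ is a boundary point of $E$, which happens for at most $H^3$ values of $w$. Hence there are at most $3H^4$ different functions $f_{E,w}$ in all. Apply Lemma~\ref{sampling} to each of them with $T=2D$. Since $\eta\le e^{-3s}$, the total failure probability is at most $3\,k!\,2^ke^{-2Ds^2}=o(1)$. As $(T+1)/\ell\le\gamma/8$, we may therefore assume that for every $E$ and $w$,
\[\sum_{i_1,\dots,i_s\text{ distinct}}f_{E,w}(a_{i_1},\dots,a_{i_s})\le k^s(s+1)\eta.\]

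For each $U\in\mathcal U(E,y)$, there are at least $(\gamma k-s)^s\ge(\gamma k/2)^s$ tuples of distinct $i_1,\dots,i_s\in U$ for which every $a_{U\setminus\{i_j\}}y$ is safe. For such a tuple, $f_{E,a_Vy}(a_{i_1},\dots,a_{i_s})=1$, where $V=U\setminus\{i_1,\dots,i_s\}$. Summing over $V\subset[k]$ gives
\[|\mathcal U(E,y)|\,(\gamma k/2)^s\le2^kk^s(s+1)\eta.\]
Thus $|\mathcal U(E,y)|\le2^k(s+1)4^{-s}\le2^{k-s}$.
\end{proof}

\section{Divisors in a short arc}

In this section we construct an integer $M$ for which $S_M$ is small on average along the multiples of every $y$. Proposition~\ref{thin} will handle all divisors except those explained by a single rational approximation to $y$. For those divisors the cancellation has to come from the signs $\mu(d)$.

Let $C\ge100$ be a sufficiently large absolute integer constant, let $s\to\infty$, and put
\[Q=e^{24s},\qquad Y=Q^C,\qquad\lambda=\log Y,\qquad P=\lceil Y^{20}\rceil.\]
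In the notation of Section 3, take $\gamma=10^{-4}$, $D=120C$, $\ell=24D/\gamma$, and $k=\ell s$. Then $Y^5=e^{Ds}$, $\eta^2>e^{-23s}$, and $\ell>10^9$. All implied constants in this section and the next are absolute.

Give each prime $p$ the weight $\lambda^{-1}p^{-1-1/\lambda}\log p$. By Mertens' theorem, the total weight is $1+o(1)$, and the set $X$ of primes in $(Y^{1/100},Y^5]$ has weight $e^{-1/100}-e^{-5}+o(1)>0.98$. Let $\nu$ be the normalized weight on $X$. Note that $p>Q$ and $\nu(p)\le1/p$ for all $p\in X$.

For a Dirichlet character $\chi$ modulo $q$, real $t$, and $1<\sigma\le2$, we have the classical inequality \cite[Chapter 14]{Davenport}
\[\re\sum_p\frac{\chi(p)\log p}{p^{\sigma-it}}\le\re\frac{\epsilon_\chi}{\sigma-1-it}+O\bigl(\log(q(|t|+2))\bigr),\]
where $\epsilon_\chi$ is 1 if $\chi$ is principal and 0 otherwise. Write $\E$ for the mean with respect to $\nu$. Since $C$ is large, it follows that
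\begin{equation}\label{mean}
\re\E\,\chi(p)p^{it}\le\frac{\epsilon_\chi}{1+\lambda^2t^2}+\frac1{10}\qquad\text{for $q\le Q^2$ and $|t|\le2Q$.}
\end{equation}

We cannot rule out a real character that equals $-1$ at most primes of $X$. As in the Landau--Page theorem, however, there is at most one, and a few extra primes will neutralize it.

\begin{lemma}\label{characters}
There is a product $M_0$ of $2s$ distinct primes in $(Q,Y]$ such that, with probability $1-o(1)$, the integer $M=M_0a_1\cdots a_k$ is squarefree and
\[\prod_{p\mid M}\max\{1,|1-\chi(p)p^{it}|\}\le2^k\]
for every character $\chi$ of modulus at most $Q$ and every $|t|\le Q$.
\end{lemma}
\begin{proof}
Write $\psi(p)=\chi(p)p^{it}$, and call $\psi$ \emph{bad} if $\re\E\psi<-0.9$, or equivalently if $\E|1+\psi|^2<0.2$. Suppose that $\psi$ and $\psi'$ are bad. Since $|1-\psi\psi'|\le|1+\psi|+|1+\psi'|$, we get $\E|1-\psi\psi'|^2<0.8$, that is, $\re\E\psi\psi'>0.6$. By \eqref{mean}, $\chi\chi'$ is principal and $\lambda|t+t'|<1$. This applies in particular when $\psi'=\psi$. Hence every bad $\psi$ has $\lambda|t|<\frac12$, and all the corresponding $\chi$ are induced by the same real primitive character. Let $q_0\le Q$ be its conductor, or let $q_0=1$ if there is no bad $\psi$.

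Take a prime $r\in(2Q,4Q]$. Linnik's theorem \cite[Chapter 18]{IK} states that every reduced class modulo $q$ contains a prime of size $q^{O(1)}$. As $C$ is large, each of the $r-1$ reduced classes modulo $q_0r$ that are congruent to 1 modulo $q_0$ contains a prime at most $Y$. At least $2s$ of these primes exceed $Q$, and we let $M_0$ be the product of $2s$ of them. Then $M$ is squarefree with probability $1-O(k^2/Q)$. If $\psi$ is bad and $p\mid M_0$, then $|1-\psi(p)|\le|t|\log p<1$. So the required bound holds for bad $\psi$.

Suppose that $\psi$ is not bad. For $|z|=1$ we have $\max\{1,|1-z|^2\}\le\frac52-\frac32\re z$. Therefore $W(\psi)=\prod_{i=1}^k\max\{1,|1-\psi(a_i)|\}$ has mean square at most $3.85^k$, and $W(\psi)^2>3.9^k$ with probability at most $(3.85/3.9)^k$. Changing $t$ by at most $1/(5\lambda k)$ changes $\log W(\psi)$ by at most 1, so it is enough to consider a fixed set of at most $Q^4$ functions $\psi$ that are not bad. Since $\ell>10^9$, a union bound shows that, with probability $1-o(1)$, every $\psi$ that is not bad has $W(\psi)\le e\cdot3.9^{k/2}\le2^{k-2s}$. The primes dividing $M_0$ contribute a factor of at most $2^{2s}$.
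\end{proof}

Since $\tau(M)=2^{k+2s}$, this is an exponential saving. We next transfer it to residue classes and intervals.

\begin{lemma}\label{classes}
With probability $1-o(1)$, for all $M'\mid M$, all $q\le Q$, all integers $c$, and all intervals $J$,
\[\sum_{\substack{d\mid M',\ \log d\in J\\ d\equiv c\ (\mathrm{mod}\ q)}}\mu(d)\ll s2^k.\]
\end{lemma}
\begin{proof}
Let $\Delta=e^{-4s}$. If $U\ne U'$, then $|\log a_U-\log a_{U'}|\le\Delta$ with probability $O(\Delta)$: condition on all samples but one from the symmetric difference, and use $\nu(p)\le1/p$ and $p>Q$. So with probability $1-o(1)$ there are at most $s4^k\Delta$ such pairs. In that case a closed interval of length $\Delta$ contains $\log d$ for at most $4^s(1+2^k\sqrt{s\Delta})\le2^k$ divisors $d$ of $M$. Assume this, as well as the conclusion of Lemma~\ref{characters}.

Every divisor of $M$ is prime to $q$. By orthogonality, it suffices to bound $\sum\mu(d)\chi(d)$ over $d\mid M'$ with $\log d\in J$, for each $\chi$ modulo $q$. We may assume that $J\subset[0,\log M]$. The function $\phi(u)=\Delta^{-1}|J\cap[u,u+\Delta]|$ agrees with the indicator of $J$ outside two intervals of length $\Delta$, so we may use it instead at a cost of $O(2^k)$. By Fourier inversion,
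\[\sum_{d\mid M'}\mu(d)\chi(d)\phi(\log d)=\frac1{2\pi}\int_{-\infty}^\infty\hat\phi(t)\prod_{p\mid M'}(1-\chi(p)p^{it})\,dt,\]
where $|\hat\phi(t)|\le\min\{\log M,\,2/|t|,\,4/(\Delta t^2)\}$. The range $|t|\le Q$ contributes $O(2^k\log(Q\log M))=O(s2^k)$ by Lemma~\ref{characters}. The rest contributes $O(2^{k+2s}/(\Delta Q))=O(2^k)$.
\end{proof}

\begin{prop}\label{arcs}
For large $s$, there is a product $M$ of $k+2s$ distinct primes in $(Q,Y^5]$ such that, for every real $y$ and every closed arc $I\subset\T$ of length $1/P$,
\[\sum_{d\mid M,\ dy\in I}\mu(d)\ll2^{-s}\tau(M).\]
\end{prop}
\begin{proof}
Let $\mathcal E$ consist of the $P$ arcs $[j/P,(j+2)/P]$. Fix $a_1,\dots,a_k$ for which the conclusions of Proposition~\ref{thin} and Lemmas~\ref{characters} and \ref{classes} hold. Given $y$ and $I$, choose $E\in\mathcal E$ containing $I$.

We first claim that a real number $w$ that is not safe lies within $2/P$ of a fraction with denominator at most $Q$. Consider the $a\in X$ with $aw\in E$. If any two of them differed by more than $Q$, then the $j$th smallest would exceed $jQ$, and their total mass would be at most $(1+5\lambda)/Q<\eta^2$. So two of them differ by some $1\le q\le Q$. Then $qw$ is within $2/P$ of an integer, which proves the claim.

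Write each divisor of $M$ as $d=d_0a_U$ with $d_0\mid M_0$. Call $d$ \emph{exceptional} if $|U|<k/4$ or $U\in\mathcal U(E,d_0y)$. By Hoeffding's inequality, at most $2^ke^{-k/8}$ sets have $|U|<k/4$. So the number of exceptional divisors is at most
\[4^s(2^ke^{-k/8}+2^{k-s})\ll2^{-s}\tau(M).\]

Suppose that $dy\in I$ and that $d$ is not exceptional. (If there is no such $d$, we are done.) Then $(d/a_i)y$ is safe for fewer than $\gamma k$ indices $i\in U$. For each of the other $i\in U$, the claim gives a fraction $r_i$ with denominator at most $Q$ and
\[|dy-a_ir_i|\le2a_i/P\le Y^{-10}.\]
Distinct fractions with denominators at most $Q$ differ by at least $Q^{-2}$, so all these $a_ir_i$ equal the same fraction $r$. Each of these $a_i$ is a prime larger than $Q$ and therefore divides the numerator of $r$. It follows that $\rho=r/d$ has denominator at most $QY^{2s}Y^{5\gamma k}\le Y^{k/1000}$, while $|y-\rho|\le1/d\le Y^{-k/400}$. Only one fraction can have both properties, so $\rho$ does not depend on $d$.

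Let $\mathcal C$ be the set of all $d\mid M$ such that $dy\in I$, the denominator of $d\rho$ is at most $Q$, and $d|y-\rho|\le Y^{-10}$. We have shown that every other divisor with $dy\in I$ is exceptional, so it remains to bound $\sum_{d\in\mathcal C}\mu(d)$.

Write $\rho=b/(gq)$ in lowest terms, where $g$ is the greatest common divisor of $M$ and the denominator. The denominator of $d\rho$ is $gq/\gcd(g,d)$. All prime factors of $g$ exceed $Q$ and $\mathcal C$ is nonempty, so $q\le Q$, and the condition on the denominator says exactly that $g\mid d$. For $d=gd'$ we have
\[dy=d'b/q+d'g(y-\rho).\]
Only one point $c/q\in\T$ lies within $Y^{-10}$ of $I$. Hence $d\in\mathcal C$ if and only if $d'b\equiv c\pmod q$ and $d'g(y-\rho)$ lies in the interval $\{u: |u|\le Y^{-10},\ c/q+u\in I\}$. Thus $d'$ runs over the divisors of $M/g$ in one residue class and one interval. Lemma~\ref{classes} gives $\sum_{d\in\mathcal C}\mu(d)\ll s2^k\le2^{-s}\tau(M)$.
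\end{proof}

The passage from short arcs to a mean square follows Gallagher \cite{Gallagher}.

\begin{cor}\label{average}
For $M$ as in Proposition~\ref{arcs} and every $y\in\T$,
\[\sum_{1\le a\le P/2}|S_M(ay)|^2\ll2^{-s}P\,\tau(M)^2.\]
\end{cor}
\begin{proof}
Let $G(u)$ be the sum in Proposition~\ref{arcs} for the arc $I$ centered at $u$. Then $\int_\T|G|\le\tau(M)/P$, so $\int_\T G^2\ll2^{-s}\tau(M)^2/P$. On the other hand,
\[\int_\T G(u)e(au)\,du=\frac{\sin(\pi a/P)}{\pi a}\,S_M(ay),\]
and the fraction is at least $2/(\pi P)$ for $1\le a\le P/2$. The result follows from Bessel's inequality.
\end{proof}

\section{$\Phi_N(x)$ with small height}

Corollary~\ref{average} implies that, for the set on which $S_M$ is large, every point is safe. A second group of random primes will therefore turn the average bound into a uniform one.

\begin{prop}\label{uniform}
There are absolute constants $B,c>0$ such that, for every large $n$, some product $N$ of $n$ distinct odd primes, all at most $e^{Bn}$, satisfies $\|S_N\|\le2^{(1-c)n}$.
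\end{prop}
\begin{proof}
Let $s$ be large, take $M$ and $P$ as in Section 4, and put
\[E=\{w\in\T: |S_M(w)|>2^{-s/4}\tau(M)\}.\]
Since $|S_M|^2$ is a nonconstant trigonometric polynomial of degree less than $M$, the set $E$ has at most $2M$ boundary points. Let $\nu'$ be the uniform distribution on the primes in $(P/4,P/2]$. There are $\gg P/s$ of these, so Corollary~\ref{average} gives
\begin{equation}\label{allsafe}
\nu'\{a: aw\in E\}\ll s2^{-s/2}\qquad\text{for every $w\in\T$.}
\end{equation}

Let $s'=\lfloor s/30\rfloor$. As $\log P\ll s$ and $\log M\ll s^2$, there is an absolute integer constant $D'$ with $P\le e^{D's'}$ and $2M\le e^{D's'^2}$. Apply Proposition~\ref{thin} to $\nu'$ and $\mathcal E=\{E\}$, with parameters $s'$, $D'$, $\gamma'=\frac14$, $\ell'=96D'$, and $k'=\ell's'$. The threshold for safety is now $2^{-10s'}\ge2^{-s/3}$, so every point is safe by \eqref{allsafe}. Hence $\mathcal U(E,y)$ contains every $U$ with $a_Uy\in E$ and $|U|\ge k'/4$. The $k'$ samples exceed $Y^5$ and are distinct with probability $1-o(1)$. We thus obtain a product $M'$ of $k'$ distinct primes not dividing $M$ such that, for every $y$,
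\[\#\{d\mid M': dy\in E\}\le2^{k'-s'}+2^{k'}e^{-k'/8}\le2\cdot2^{-s'}\tau(M').\]
By \eqref{product},
\[\|S_{MM'}\|\le(2^{-s/4}+2\cdot2^{-s'})\,\tau(MM')\le3\cdot2^{-s'}\tau(MM').\]

The integer $MM'$ has at most $Ks$ prime factors, where $K=\ell+2+\ell'$ is absolute, and they all lie in $(Q,P]$. Given a large $n$, take $s=\lfloor n/K\rfloor$, and form $N$ by multiplying $MM'$ by as many of the smallest odd primes as are needed to reach order $n$. These primes are less than $Q$, so $N$ is squarefree. By \eqref{product} again, $\|S_N\|\le3\cdot2^{n-s'}$. Since $s'\gg n$ and $\log P\ll n$, the proof is complete.
\end{proof}

\begin{thm}\label{main}
There are absolute constants $B,\delta>0$ such that, for every large $n$, some product $N$ of $n$ distinct odd primes, all at most $e^{Bn}$, satisfies
\[A(N)\le\exp\bigl((2-\delta)^n\bigr).\]
In particular, $\log m(n)\le(2-\delta)^n$.
\end{thm}
\begin{proof}
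Take $N$ from Proposition~\ref{uniform}. Then $\log N\le Bn^2$, so Lemma~\ref{reduce} gives $\log A(N)\le1+Bn^22^{(1-c)n}$. Any positive $\delta<2-2^{1-c}$ will do.
\end{proof}

The same integers give a power saving over the error term $O(2^n)$ in Legendre's sieve. In other words, the roots of $\Phi_N(x)$ are unusually evenly spaced.

\begin{cor}
For $N$ and $\delta$ as above, every interval of length $h$ contains $h\varphi(N)/N+O((2-\delta)^n)$ integers prime to $N$.
\end{cor}
\begin{proof}
We may assume that the endpoints lie in $\frac12+\mathbf Z$. The error is then the difference of two values of $\sum_{d\mid N}\mu(d)(\{u/d\}-\frac12)$, where each $u/d$ is at least $1/(2N)$ from an integer. Truncating the Fourier series of the fractional part at frequency $N^2$ costs $O(1/N)$ for each $d$. Since $\sum_{d\mid N}\mu(d)e(ju/d)=\mu(N)S_N(ju/N)$, what remains is $O(\|S_N\|\log N)$.
\end{proof}

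\section{A lower bound}

We now show that primes of the size used above always give a doubly exponential height, with a base larger than $\sqrt2$. Write $\|\Phi_N\|$ for the maximum of $|\Phi_N(x)|$ on the unit circle, so that $A(N)\ge\|\Phi_N\|/N$. Evaluating $\Phi_N(x)$ at roots of unity goes back to Vaughan \cite{Vaughan}, and these values are expressed through Dirichlet characters in \cite{BHM}. We combine this with a step that discards unhelpful primes.

\begin{lemma}\label{evaluate}
Let $N$ have order $n$, and let $\chi$ be a cubic character modulo a prime $q$. If $\chi(p)\notin\{0,1\}$ for $j\ge1$ of the primes dividing $N$, then $\log\|\Phi_N\|\gg3^{j/2}/(nq)$.
\end{lemma}
\begin{proof}
Let $N'$ be the product of these $j$ primes. For a prime $p\nmid K$, the identity $\Phi_{pK}(x)\Phi_K(x)=\Phi_K(x^p)$ gives $\prod_{x^p=z}|\Phi_{pK}(x)|=|\Phi_K(z)|^{p-1}$. Hence $\log\|\Phi_{pK}\|\ge(1-1/p)\log\|\Phi_K\|$. Applying this to each prime dividing $N/N'$ gives $\log\|\Phi_N\|\ge\frac1n\log\|\Phi_{N'}\|$.

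Let $u_b=\log|\Phi_{N'}(e(b/q))|$ for $1\le b<q$. The norm of a nonzero algebraic integer has absolute value at least 1, so $\sum u_b\ge0$. Therefore $\sum|u_b|\le2q\log\|\Phi_{N'}\|$. Since $\chi$ is even and primitive, Dirichlet's formula gives $|\sum_b\bar\chi(b)\log|1-e(b/q)||=\sqrt q\,|L(1,\chi)|$, and since $\chi$ is complex, $|L(1,\chi)|\gg1/\log q$ (see \cite[Chapters 9 and 11]{MV}). The product formula for $\Phi_{N'}$ now yields
\[\Bigl|\sum_b\bar\chi(b)u_b\Bigr|=\sqrt q\,|L(1,\chi)|\prod_{p\mid N'}|1-\chi(p)|\gg3^{j/2}.\qedhere\]
\end{proof}

To find a suitable character, we adapt Linnik's large sieve argument for the least quadratic nonresidue (see \cite[Chapter 7]{IK}).

\begin{lemma}\label{cubic}
Fix $B,\varepsilon>0$, and let $N$ have order $n$ and all prime factors at most $e^{Bn}$. Then, as $n\to\infty$, there is a cubic character $\chi$ modulo a prime $q\le e^{2\varepsilon n}$ such that $\chi(p)\notin\{0,1\}$ for at least $(\frac23-o(1))n$ of the primes dividing $N$.
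\end{lemma}
\begin{proof}
Let $\omega=e(1/3)$ and $Z=e^{\varepsilon n}$, and let $q$ run over the primes congruent to 1 modulo 3 in $(Z,Z^2]$. Then $W=\sum_q1/q=\frac12\log2+o(1)>\frac13$. For each $q$, choose a primary prime $\pi_q\in\mathbf Z[\omega]$ of norm $q$, and let $\chi_q=(\cdot/\pi_q)_3$ be the associated cubic character modulo $q$. Put
\[\beta_p=\frac1W\sum_q\frac{\chi_q(p)}q.\]
It suffices to show that $\sum_{p\mid N}|\beta_p|=o(n)$. Indeed, some $q$ then has $\re\sum_{p\mid N}\chi_q(p)\le o(n)$, and every term with $p\ne q$ has real part $1$ or $-\frac12$. There are only $o(n)$ primes up to $n$, so we may restrict to the set $\mathcal P$ of prime factors of $N$ that exceed $n$.

For $p\in\mathcal P$, the symbol $\psi_p(\alpha)=(\alpha/p)_3$ is a nonprincipal character of $\mathbf Z[\omega]$ modulo $p$. By cubic reciprocity \cite[Chapter 9]{IR}, $\psi_p(\pi_q)=\chi_q(p)$. Fix an integer $r\ge(4B+6)/\varepsilon$, and let $V=Z^r$. Let $\Pi\le4^n$ be the product of the primes up to $n$, and define
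\[\langle f,g\rangle=\sum_{\substack{V<|\alpha|^2\le V^2\\(\alpha,\Pi)=1}}\frac{f(\alpha)\overline{g(\alpha)}}{|\alpha|^2}.\]
Suppose that a function $h$ on $\mathbf Z[\omega]$ is bounded by 1, is periodic modulo an integer $R\le\sqrt V$, and has mean $\kappa$. Counting lattice points gives $\sum_{|\alpha|^2\le v}h(\alpha)=\frac{2\pi}{\sqrt3}\kappa v+O(R\sqrt v)$ for $v\ge V$, and so
\[\sum_{V<|\alpha|^2\le V^2}\frac{h(\alpha)}{|\alpha|^2}=\frac{2\pi}{\sqrt3}\,\kappa\log V+O(R/\sqrt V).\]
We apply this with $R=pp'\Pi\le e^{-n}\sqrt V$. For $p\ne p'$ the mean vanishes, so $\langle\psi_p,\psi_{p'}\rangle=O(e^{-n})$. The density of the $\alpha$ prime to $\Pi$ tends to 0, so $\langle\psi_p,\psi_p\rangle=o(n)$. Hence the largest eigenvalue of the Gram matrix of the $\psi_p$ is $o(n)$.

Let $g(\alpha)$ be $W^{-r}$ times the number of ways to write $\alpha=\pi_{q_1}\cdots\pi_{q_r}$. Then $\beta_p^r=\langle\psi_p,g\rangle$. Since $0\le g\le3^rr!$ and $\langle1,g\rangle=1$, we get
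\[\sum_{p\in\mathcal P}|\beta_p|^{2r}\le o(n)\,\langle g,g\rangle=o(n).\]
H\"older's inequality completes the proof.
\end{proof}

\begin{thm}\label{lower}
Fix $B>0$. If $N$ is a product of $n$ distinct odd primes, all at most $e^{Bn}$, then
\[\log A(N)\ge3^{n/3-o(n)}\]
as $n\to\infty$, uniformly in $N$.
\end{thm}
\begin{proof}
By Lemmas~\ref{evaluate} and \ref{cubic}, $\log\|\Phi_N\|\ge3^{n/3-o(n)}e^{-2\varepsilon n}$ for every fixed $\varepsilon>0$. The result follows because $\log A(N)\ge\log\|\Phi_N\|-Bn^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bachman} G. Bachman. On heights and diameters of ternary cyclotomic and inclusion-exclusion polynomials. arXiv:2602.07727, 2026.

\bibitem{Bateman} P. T. Bateman. Note on the coefficients of the cyclotomic polynomial. \emph{Bull. Amer. Math. Soc.}, 55:1180--1181, 1949.

\bibitem{BPV} P. T. Bateman, C. Pomerance, and R. C. Vaughan. On the size of the coefficients of the cyclotomic polynomial. In \emph{Topics in Classical Number Theory}, Colloq. Math. Soc. J\'anos Bolyai 34, pages 171--202. North-Holland, 1984.

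\bibitem{Bzdega} B. Bzd\c{e}ga. On the height of cyclotomic polynomials. \emph{Acta Arith.}, 152:349--359, 2012.

\bibitem{BHM} B. Bzd\c{e}ga, A. Herrera-Poyatos, and P. Moree. Cyclotomic polynomials at roots of unity. \emph{Acta Arith.}, 184:215--230, 2018.

\bibitem{Davenport} H. Davenport. \emph{Multiplicative Number Theory}. Springer, third edition, 2000.

\bibitem{Elder} S. Elder. Flat cyclotomic polynomials: a new approach. arXiv:1207.5811, 2012.

\bibitem{Gallagher} P. X. Gallagher. A large sieve density estimate near $\sigma=1$. \emph{Invent. Math.}, 11:329--339, 1970.

\bibitem{IR} K. Ireland and M. Rosen. \emph{A Classical Introduction to Modern Number Theory}. Springer, second edition, 1990.

\bibitem{IK} H. Iwaniec and E. Kowalski. \emph{Analytic Number Theory}. American Mathematical Society, 2004.

\bibitem{Kaplan} N. Kaplan. Flat cyclotomic polynomials of order four and higher. \emph{Integers}, 10:357--363, 2010.

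\bibitem{KMW} S. Konyagin, H. Maier, and E. Wirsing. Cyclotomic polynomials with many primes dividing their orders. \emph{Period. Math. Hungar.}, 49:99--106, 2004.

\bibitem{Liu} R. I. Liu. Coefficients of a relative of cyclotomic polynomials. \emph{Acta Arith.}, 165:301--325, 2014.

\bibitem{Maier} H. Maier. Cyclotomic polynomials whose orders contain many prime factors. \emph{Period. Math. Hungar.}, 43:155--164, 2001.

\bibitem{MV} H. L. Montgomery and R. C. Vaughan. \emph{Multiplicative Number Theory I: Classical Theory}. Cambridge University Press, 2007.

\bibitem{Moree} P. Moree. Inverse cyclotomic polynomials. \emph{J. Number Theory}, 129:667--680, 2009.

\bibitem{Sanna} C. Sanna. A survey on coefficients of cyclotomic polynomials. \emph{Expo. Math.}, 40:469--494, 2022.

\bibitem{Vaughan} R. C. Vaughan. Bounds for the coefficients of cyclotomic polynomials. \emph{Michigan Math. J.}, 21:289--295, 1974.

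\end{thebibliography}

\end{document}
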